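\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\BigO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Dt}{-\frac{\dd^2}{\dd x^2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp asymptotics of spectral projections of complex anharmonic oscillators}
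\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complex polynomial of degree $m\ge2$ whose leading term takes no negative values on $\R$, and let $b=\deg\Im V\geq 1$. We determine, up to a factor $1+o(1)$, the norms of the spectral projections $P_n$ of $-(\dd/\dd x)^2+V$ in $L^2(\R)$. If $\sigma=(2b+2-m)/(m+2)$ is positive, then $n^{-\sigma}\log\|P_n\|$ converges to an explicit positive constant. Otherwise the eigensystem contains a Riesz basis. This proves a conjecture of Mityagin and Siegl. We also confirm their conjectures on two families of non-polynomial potentials: (a) for $\ii|x|^m$, $m>0$, the limit of $n^{-1}\log\|P_n\|$ exists and is positive; (b) for $|x|^{2a}+\ii\sgn(x)|x|^b$ with real exponents, the basis property is lost exactly when $b>a-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the operators studied below is
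\begin{equation}\label{model}
L=\Dt+x^{2a}+\ii x^b,\qquad a,b\in\N,
\end{equation}
in $L^2(\R)$. Its eigenvalues $\la_n$, ordered by modulus, are eventually simple \cite{Sh}, and we write $P_n$ for their Riesz projections. The eigensystem contains a Riesz basis if $b<a-1$, see \cite[Thm.~6.4]{MS19}. For $b=a-1$, a Riesz basis of finite dimensional subspaces is provided by \cite{Ag}. In the range $a-1<b<2a$, and with lower order terms allowed in the potential, B.~Mityagin and P.~Siegl proved in \cite[Thm.~3.6]{MS26} that
\begin{equation}\label{MS}
\limsup_{n\to\infty}\frac{\|P_n\|}{\exp(\gamma' n^\sigma)}=\infty,\qquad \sigma=\frac{b+1-a}{a+1},
\end{equation}
for small $\gamma'>0$. They conjectured that the upper limit is a limit and that the order $\sigma$ is sharp. The upper bound obtained in \cite[Sec.~5.2]{MS26} is $\exp(Cn)$.

Our main result, Theorem~\ref{thm:main}, is an asymptotic formula for $\|P_n\|$ itself. It applies to every polynomial potential $V$ of degree $m\ge2$ whose leading term takes no negative values on $\R$. With $b=\deg\Im V$, it gives
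\begin{equation}\label{lim}
\lim_{n\to\infty}\frac{\log\|P_n\|}{n^\sigma}=\gamma\in(0,\infty)\qquad\text{if}\quad\sigma:=\frac{2b+2-m}{m+2}>0,
\end{equation}
with an explicit $\gamma$. For $\sigma\le0$, the critical case $\sigma=0$ included, $\|P_n\|$ has an explicit finite limit and the eigensystem contains a Riesz basis. For instance, for \eqref{model} with $b$ odd and $a-1<b<2a$,
\begin{equation}\label{gamma.odd}
\gamma=\frac{d^\sigma}{2a}B\Big(\frac{b+1}{2a},\frac12\Big),\qquad d=\frac{\pi}{B(\frac12,1+\frac1{2a})}.
\end{equation}
Corollary~\ref{cor:models} adds the lower order terms in the exponent and the power prefactor. For $V=\ii x^m+\dots$ with any odd $m\geq3$ we obtain $\sigma=1$ and $\gamma=\pi\tan(\pi/2m)$.

Exact rates were known for some special potentials. These are the shifted harmonic oscillator \cite{MSV}, the rotated harmonic oscillator \cite{DK}, and the potentials $e^{\ii\theta}|x|$, $e^{\ii\theta}x^{2k}$ and $\ii x^3+\ii cx$, $c\ge0$, analyzed by R.~Henry \cite{He12,He14a,He14b} following E.~B.~Davies \cite{Da00}. The bibliography of \cite{Ra} lists a work on the spectral projections of odd oscillators which we have not seen, so we claim no priority for the case $V=\ii x^m$.

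Like Henry, we start from the formula $\|P_n\|=\int|u_n|^2/|\int u_n^2|$ of \cite{AD}, where $u_n$ is an eigenfunction, and we use the complex WKB and Laplace methods. For $\sigma<1$ there is an additional difficulty: the real axis asymptotically passes through the turning points, and the growth we are looking for is of lower order than the action. We therefore compute $\int u_n^2$ from the Wronskian, and we control $\int|u_n|^2$ near the turning points by a monotonicity inequality (Lemma~\ref{lem:tail}).

Two further conjectures in \cite{MS26} concern non-polynomial potentials. For $\ii|x|^m$, an analogue of \eqref{MS} with $\sigma=1$ is shown there when $m>2/3$. Theorem~\ref{thm:even} gives the asymptotics of $\|P_n\|$ for all $m>0$; such behavior was anticipated for odd $m$ in \cite{He14a}. For potentials equal to $|x|^{2a}+\ii\sgn(x)|x|^b$ outside $[-1,1]$, with real $a\ge1$ and $b>a-1$, the basis property is excluded in \cite[Sec.~5.4]{MS26} under the unproved assumption that the eigenvalues are eventually simple. Theorem~\ref{thm:real} removes this assumption, gives an exponential lower bound, and establishes the Riesz basis property for $b=a-1$. Its lower bound rests on a connectedness argument in the pseudospectrum.

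Section~\ref{sec:prelim} contains the facts on differential equations that we need. Polynomial potentials are treated in Section~\ref{sec:poly} and non-polynomial ones in Section~\ref{sec:nonpoly}. Section~\ref{sec:rem} compares our constants with the known cases and states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operators with polynomial potentials}\label{ssec:op}

A real dilation and complex conjugation do not affect $\|P_n\|$. Hence we may assume that
\begin{equation}\label{V}
V(x)=e^{\ii\theta}x^m+\text{lower order terms},\qquad m\ge2,\quad 0\le\theta<\pi,\quad\theta>0\text{ if $m$ is odd}.
\end{equation}
Let $L=-(\dd/\dd x)^2+V$ with $\Dom(L)=\{u\in H^2(\R):Vu\in L^2(\R)\}$. Put $\beta=0$ for even $m$, $\beta=\pi/(2m)$ for odd $m$, and
\begin{equation}\label{const}
\alpha=\frac{2(\theta-m\beta)}{m+2},\quad\kappa=\frac{2m}{m+2},\quad J=\int_0^1\sqrt{1-t^m}\,\dd t,\quad d=\frac{\pi}{2J\cos\beta},\quad T=\frac{2\pi}{\kappa d}.
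\end{equation}
Note that $|\alpha|<\pi/2$, and that $T=2\int_0^1(1-t^m)^{-1/2}\dd t$ if $\beta=0$.

The equation $-u''+Vu=\la u$ has solutions $f_\pm$ that decay at $\pm\infty$. They are unique up to factors and can be chosen holomorphic in $\la$, see \cite{Si}. If their Wronskian is non-zero, then their asymptotics and the Schur test show that the Green kernel, multiplied by $1+|x|^m$, defines a bounded operator. So $L$ has compact resolvent and its eigenvalues are the zeros of the Wronskian. At a simple zero, the residue of the Green kernel gives the rank one Riesz projection
\begin{equation}\label{P}
P=\frac{\langle\cdot,\overline{f_+}\rangle f_+}{\int_\R f_+^2},\qquad\|P\|=\frac{\int_\R|f_+|^2}{|\int_\R f_+^2|}.
\end{equation}

\begin{proposition}[{\cite[Cor.~2.1, 2.2]{Sh}}]\label{prop:Shin}
As $n\to\infty$,
\begin{equation}\label{ev}
\la_n=e^{\ii\alpha}(dn)^\kappa(1+o(1)),\qquad\la_{n+1}-\la_n=e^{\ii\alpha}\kappa d(dn)^{\kappa-1}(1+o(1)).
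\end{equation}
\end{proposition}

Indeed, the substitution $z=e^{\ii\alpha/2}x$ turns $e^{-\ii\alpha}L$ into the problem of \cite{Sh} with $\ell=\lfloor m/2\rfloor$, whose leading term is $z^m$ or $\ii z^m$. The two half-axes are mapped into the Stokes sectors of the boundary conditions used there. For $m=2$ the eigenvalues are explicit.

\subsection{Liouville--Green approximation}

For large $X>0$ and $E$ close to $e^{\ii\alpha}$ we write
\begin{equation}\label{scale}
x=Xy,\qquad\la=X^mE,\qquad h=X^{-(m+2)/2},\qquad q(y)=E-X^{-m}V(Xy).
\end{equation}
The eigenvalue equation becomes
\begin{equation}\label{ode}
h^2u''+qu=0,
\end{equation}
and $q$ is a small perturbation, in the lower order coefficients, of $q_0(y)=e^{\ii\alpha}-e^{\ii\theta}y^m$. In this section all estimates are uniform for $X$ large and $E$ in a small disc around $e^{\ii\alpha}$.

We use the following result \cite[Ch.~6, Thm.~11.1]{Ol}. Let $q$ be holomorphic and non-zero near a piecewise smooth path, which may start at infinity. Let $\xi$ be a primitive of a branch of $\sqrt{-q}$ such that $\Re\xi$ does not increase along the path. Then the solution $u=(-q)^{-1/4}e^{-\xi/h}(1+\epsilon)$ of \eqref{ode} for which $\epsilon$ and $\epsilon'/\xi'$ vanish at the initial point satisfies
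\begin{equation}\label{Olver}
|\epsilon|,\ |h\epsilon'/\xi'|\le e^{h\mathcal V}-1,\qquad\mathcal V=\int|q^{-1/4}(q^{-1/4})''|\,|\dd y|.
\end{equation}
When $\mathcal V$ and $q'q^{-3/2}$ are bounded, this gives $u=w(1+\BigO(h))$ and $hu'=-\xi'w(1+\BigO(h))$, where $w=(-q)^{-1/4}e^{-\xi/h}$. We abbreviate these two relations by $u\simeq w$, and we use the same notation for constant multiples.

Call a path \emph{descending} if it avoids the zeros of $q_0$ and the real part of the chosen primitive $\xi_0$ of $\sqrt{-q_0}$ strictly decreases along it. Our paths are compact, or they begin with a real half-line coming from $\pm\infty$.

\begin{lemma}\label{lem:LG}
Fix a descending path. For $q$ close to $q_0$, the solution attached to its initial point satisfies $u\simeq(-q)^{-1/4}e^{-\xi/h}$ uniformly in a fixed neighborhood of the endpoint, and also on the initial half-line if there is one.
\end{lemma}

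\begin{proof}
Far out on the real axis, $q/q_0$ is uniformly close to $1$ and $\arg q_0$ stays away from $0$ modulo $2\pi$. So $\Re\xi$ is monotone there, and $\mathcal V$ is bounded. Replace the remaining compact part by a fine inscribed polygon in the local coordinate $\xi_0$. On each side the derivative of $\Re\xi_0$ is strictly negative. This persists when $q_0$ is replaced by $q$ and the last vertex is moved slightly. Now apply \eqref{Olver}.
\end{proof}

\subsection{The connection formula}

The relevant zeros of $q_0$ are $y_\pm=\pm e^{-\ii\alpha/2\mp\ii\beta}$. We have
\begin{equation}\label{args}
\arg y_+=-\frac{\theta-\alpha}m,\qquad 0\le\theta-\alpha<\pi,\qquad\arg(-y_-)=\arg y_++2\beta,
\end{equation}
and $\theta=\alpha$ only if $\theta=0$. Cut the plane radially outwards from the zeros of $q_0$, and set
\[
\sqrt{q_0}=e^{\ii\alpha/2}\sqrt{1-(y/y_+)^m},\qquad S_0(y)=\int_0^y\sqrt{q_0},\qquad\text{so that}\quad S_0(y_\pm)=\pm Je^{\mp\ii\beta}.
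\]
We choose $q_0^{1/4}$ in the same way. Let $\tilde y_\pm$ be the zeros of $q$ near $y_\pm$. With the branches close to those just fixed, put
\[
S(y)=\int_0^y\sqrt q,\qquad S_\pm=S(\tilde y_\pm),\qquad A=S_+-S_-,\qquad\omega_\pm=e^{\ii S_\pm/h\mp\ii\pi/4}.
\]
The quantities $S_\pm-S(y)$ are halves of loop integrals around $\tilde y_\pm$, so they are holomorphic in the coefficients of $q$. In particular,
\begin{equation}\label{A}
A(E)\to\frac\pi d(e^{-\ii\alpha}E)^{1/\kappa},\qquad X\to\infty.
\end{equation}

Next we normalize $f_\pm$. Near the ray $R_\pm=\{ty_\pm:t>1\}$, choose the branch of $(-q)^{1/4}$ that is close to $e^{\ii\alpha/4}(t^m-1)^{1/4}$, and put $\xi_\pm=\pm\int_{\tilde y_\pm}^y\sqrt{-q}$. For $q=q_0$,
\[
\xi_\pm(ty_\pm)=e^{\mp\ii\beta}\int_1^t\sqrt{s^m-1}\,\dd s .
\]
Continue these functions through the sector between $R_\pm$ and $\pm(0,\infty)$, whose opening is less than $\pi/m$. For large $|y|$ in this sector, $\arg(y\xi_\pm')$ lies, up to $o(1)$, between $\mp\beta$ and $\theta_\pm/2$, where $\theta_+=\theta$ and $\theta_-=\theta-2m\beta$. Both bounds belong to $(-\pi/2,\pi/2)$. Hence a path is descending if it comes from $\pm\infty$ along the real axis, follows a slowly turning logarithmic spiral inwards, and continues inwards along $R_\pm$. We let $f_\pm\simeq(-q)^{-1/4}e^{-\xi_\pm/h}$ be the solution attached to $\pm\infty$. It is holomorphic in $E$, since the Volterra series behind \eqref{Olver} converges uniformly.

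\begin{lemma}\label{lem:geom}
The function $S_0$ is injective on the closed unit disc, and it maps the open disc onto a set containing $\{|s|<J\}$. Let $\Gamma$ be the preimage of the open horizontal segment between $S_0(y_-)$ and $S_0(y_+)$. If $s\in S_0(\Gamma)$ and $\eta>0$ is small, then
\begin{equation}\label{updown}
f_\pm\simeq\omega_\pm q^{-1/4}e^{-\ii S/h}\ \text{ at }S_0^{-1}(s+\ii\eta),\qquad f_\pm\simeq\omega_\pm^{-1}q^{-1/4}e^{\ii S/h}\ \text{ at }S_0^{-1}(s-\ii\eta).
\end{equation}
\end{lemma}

\begin{proof}
Injectivity holds because $\Re(e^{-\ii\alpha/2}S_0')>0$ in the disc. All non-constant Taylor coefficients of $\sqrt{1-z}$ are negative, so $\Re\sqrt{1-z}\ge\sqrt{1-|z|}$ for $|z|\le1$. Thus $|S_0(y)|\ge J$ for $|y|=1$, and the argument principle gives the claim about the image. Notice that $0\in\Gamma$ for even $m$, and that $\Gamma=(-1,1)$ for $\theta=0$.

Continue $\xi_+$ from $R_+$ counterclockwise around the turning point. This turns $\xi_+$ into $\ii(S-S_+)$ and $(-q)^{-1/4}$ into $e^{-\ii\pi/4}q^{-1/4}$. It remains to find a descending path that realizes this continuation, and for this we take $q=q_0$. Then $\xi_+^{2/3}$ is a conformal coordinate at $y_+$. We have $\arg\xi_+=-\beta$ on $R_+$, $\arg\xi_+=3\pi/2-\beta$ on the radius $(0,y_+)$, and $\arg\xi_+=3\pi/2$ on $\Gamma$.

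Fix $0<\rho<\eta$. In the coordinate $\xi_+$, go straight from the point $\rho e^{-\ii\beta}$ of $R_+$ to $\ii\rho$, and then along the circle $|\xi_+|=\rho$ to $\rho e^{\ii\pi}$. At this point $S_0=S_0(y_+)+\ii\rho$. Continue along the straight segment to $s+\ii\eta$ in the coordinate $S_0$. The part of this segment near $S_0(y_+)$ is covered by the local coordinate, and the rest lies in $\{|S_0|<J\}$ if $\eta$ is small. The real part of $\xi_+$ strictly decreases throughout, so Lemma~\ref{lem:LG} gives the first formula for $f_+$.

The clockwise path through $-\ii\rho$ and $\rho e^{-\ii\pi}$ gives $\xi_+=-\ii(S-S_+)$ and $(-q)^{-1/4}=e^{\ii\pi/4}q^{-1/4}$, which is the second formula. The argument at $y_-$ is the same. There the clockwise continuation leads to $s+\ii\eta$, with $\xi_-=\ii(S-S_-)$ and $(-q)^{-1/4}=e^{\ii\pi/4}q^{-1/4}$.
\end{proof}

The next step is the classical way of connecting solutions by going around a turning point, cf.~\cite{Fe}.

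\begin{proposition}\label{prop:conn}
Uniformly on any fixed compact subarc of $\Gamma$,
\begin{equation}\label{conn}
\begin{aligned}
f_\pm&=q^{-1/4}\big[\omega_\pm e^{-\ii S/h}(1+\BigO(h))+\omega_\pm^{-1}e^{\ii S/h}(1+\BigO(h))\big],\\
hf_\pm'&=-\ii q^{1/4}\big[\omega_\pm e^{-\ii S/h}(1+\BigO(h))-\omega_\pm^{-1}e^{\ii S/h}(1+\BigO(h))\big].
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{W}
W(E):=f_-f_+'-f_-'f_+=-\frac4h\Big(\cos\frac Ah+\BigO\big(he^{|\Im A|/h}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let the subarc be $S_0^{-1}([s_1,s_2])$ and let $\eta$ be small. In the coordinate $S_0$, use straight paths from $s_1-2\ii\eta$ and from $s_1+2\ii\eta$ to the rectangle $[s_1,s_2]+\ii[-\eta,\eta]$. Lemma~\ref{lem:LG} yields solutions $g_1\simeq q^{-1/4}e^{-\ii S/h}$ and $g_2\simeq q^{-1/4}e^{\ii S/h}$ on this rectangle. Their Wronskian is $2\ii h^{-1}(1+\BigO(h))$. By \eqref{updown} we can evaluate the Wronskian of $f_\pm$ with $g_2$ at $s_1+\ii\eta$, and that with $g_1$ at $s_1-\ii\eta$. The result is
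\begin{equation}\label{fg}
f_\pm=\omega_\pm(1+\BigO(h))g_1+\omega_\pm^{-1}(1+\BigO(h))g_2.
\end{equation}
Both claims follow, since $\omega_+/\omega_-=-\ii e^{\ii A/h}$.
\end{proof}

\begin{remark}\label{rem:half}
The proof of \eqref{conn} for $f_+$ involves $q$ only near paths that stay away from $0$. It therefore also applies to $q=E-e^{\ii\theta}y^m-\ii\eps y^b$ with real exponents $0\le b<m$ and small $\eps$. In this case $\beta=0$ in \eqref{const} and $\Gamma=\{ty_+:0<t<1\}$. The function $S_0$ is invertible near compact subarcs of $\Gamma$ because $S_0(ty_+)=\int_0^t\sqrt{1-s^m}\,\dd s$ is strictly increasing.
\end{remark}

\subsection{Two estimates on the real line}

On an interval where $q\ne0$, write a solution of \eqref{ode} as $u=q^{-1/4}(v_1+v_2)$, $hu'=\ii q^{1/4}(v_1-v_2)$. Then
\begin{equation}\label{system}
v_1'=\frac{\ii\sqrt q}hv_1+\frac{q'}{4q}v_2,\qquad v_2'=-\frac{\ii\sqrt q}hv_2+\frac{q'}{4q}v_1 .
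\end{equation}
By Gronwall's inequality, $|v|=|v_1|+|v_2|$ satisfies
\begin{equation}\label{Gronwall}
|v(y)|\le|v(y_0)|\exp\Big|\int_{y_0}^y\Big(\frac{|\Im\sqrt q|}h+\frac{|q'|}{4|q|}\Big)\Big| .
\end{equation}
The second estimate is valid across a turning point.

\begin{lemma}\label{lem:tail}
Let $q=p+\ii w$ on $[r,\infty)$, with $p,w$ real and of polynomial growth, $p'\le0$, and $w$ of constant sign. Let $u$ solve \eqref{ode}, with $u$ and $u'$ rapidly decaying. Then
\[
\int_r^\infty|p'||u|^2\le\cE(r),\qquad\text{where}\quad\cE:=h^2|u'|^2+p|u|^2.
\]
\end{lemma}

\begin{proof}
The function $j=\Im(u'\overline u)$ satisfies $j'=-h^{-2}w|u|^2$. Hence $j(y)=h^{-2}\int_y^\infty w|u|^2$, and so $wj\ge0$. Therefore $\cE'=p'|u|^2-2wj\le p'|u|^2$. Integrate this over $[r,\infty)$.
\end{proof}

\section{Spectral projections for polynomial potentials}\label{sec:poly}

Let $V$ be as in \eqref{V}. If $\Im V$ is constant, then $L$ is normal. So we assume that $b=\deg\Im V\ge1$, and we define $\sigma$ as in \eqref{lim}.

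If $\theta=0$, we may assume by conjugation that $\Im V=c_bx^b+\dots$ with $c_b>0$, and we put
\begin{equation}\label{phi0}
M=\frac1T\int_{-1}^1\frac{t^b\,\dd t}{\sqrt{1-t^m}},\qquad\phi(y)=c_b\int_y^1\frac{t^b-M}{\sqrt{1-t^m}}\,\dd t,\quad|y|\le1.
\end{equation}
If $\theta>0$, then $b=m$ and $\sigma=1$, and we put
\begin{equation}\label{phi1}
M=\frac{\sin\alpha}{\sin\theta},\qquad\phi(y)=2\Im S_0(y)+2J\sin\beta,\quad y\in\R.
\end{equation}
In this case \eqref{args} shows that $\R$ avoids the cuts. On $\R$, the argument of $q_0$ stays between $\alpha$ and $\theta-\pi$, or between $\alpha$ and $\theta$. So $\sqrt{q_0}$ is the principal root there.

In both cases $\phi'(y)$ has the sign of $M-y^b$. Let
\[
K=\{y\in\R:y^b=M\},\qquad y_*=\max K,\qquad K_\delta=\{y\in\R:\dist(y,K)\le\delta\}.
\]
If $b$ is even, then $K=\{\pm y_*\}$ with $y_*>0$, and $\phi$ is odd. If $b$ is odd, then $K=\{y_*\}$ and $\phi(y_*)\ge\phi(0)>0$. Thus $\phi(y_*)>0$ in all cases. Also, $q_0$ is constant and positive on $K$.

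Finally, let $X_n>0$ be any sequence with $X_n^m\sim|\la_n|$. Let $x_n$ be the zero of $\la_n-V$ with $x_n/X_n\to y_+$, and put
\[
\Phi_n(y)=\Im\int_{x_n}^{X_ny}\sqrt{\la_n-V(x)}\,\dd x,
\]
integrating along $[x_n,0]\cup[0,X_ny]$. In the notation \eqref{scale} with $X=X_n$ and $\la=\la_n$, this reads $\Phi_n=h^{-1}\Im(S-S_+)$. By \eqref{ev}, $h^{-1}\sim dn$.

\begin{theorem}\label{thm:main}
Let $V$ be as in \eqref{V} with $b\ge1$.
\begin{enumerate}[\upshape(i)]
\item If $\sigma>0$, then for every sufficiently small fixed $\delta>0$
\begin{equation}\label{main}
\|P_n\|=\frac{1+o(1)}{2T\sqrt{q_0(y_*)}}\int_{K_\delta}e^{2|\Phi_n(y)|}\,\dd y,\qquad n\to\infty,
\end{equation}
and
\begin{equation}\label{main.log}
\lim_{n\to\infty}\frac{\log\|P_n\|}{n^\sigma}=\gamma:=d^\sigma\phi(y_*)>0.
\end{equation}
In particular, the eigensystem of $L$ does not contain a basis.
\item If $\sigma\le0$, then the eigensystem of $L$ contains a Riesz basis. Moreover, $\|P_n\|\to1$ if $\sigma<0$, and
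\begin{equation}\label{main.crit}
\lim_{n\to\infty}\|P_n\|=\frac1T\int_{-1}^1\frac{\cosh\phi(y)}{\sqrt{1-y^m}}\,\dd y>1\qquad\text{if }\sigma=0.
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies the next four subsections. We take $X=X_n$ and $E=\la_n/X_n^m$, so that $E\to e^{\ii\alpha}$.

\subsection{The denominator in \eqref{P}}\label{ssec:den}

Since $W(E)=0$, formula \eqref{W} yields the quantization condition
\begin{equation}\label{BS}
A/h=\pi(k_n-\tfrac12)+\BigO(h),\qquad k_n\in\N.
\end{equation}
The left side is an action integral in the variable $x$, and it does not depend on the choice of $X_n$. By \eqref{A} and \eqref{ev}, its increments tend to $\pi$. Hence $k_n-n$ is eventually constant.

We have $f_-=\varkappa f_+$ for some $\varkappa$. Comparing the coefficients of $g_1$ in \eqref{fg} and using $\Im A=\BigO(h^2)$, we find $|\varkappa|=1+\BigO(h)$. The Cauchy estimate for the remainder in \eqref{W}, on the disc of radius $h$ around $E$, gives
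\[
W'(E)=4h^{-2}A'(E)\sin(A/h)+\BigO(h^{-1}).
\]
Here $|A'(E)|\to T/2$ by \eqref{A}. In particular, the zero of $W$ is simple. On the other hand, $(f\,\partial_Ef'-f'\partial_Ef)'=-h^{-2}f^2$ for $f=f_\pm$. Integration over the two half-lines gives $|W'(E)|=h^{-2}|\varkappa\int_\R f_+^2|$. Consequently $|\int_\R f_+^2|\to2T$, and
\begin{equation}\label{num}
\|P_n\|=\frac{1+o(1)}{2T}\int_\R|f_+(y)|^2\,\dd y.
\end{equation}

\subsection{The case $\theta>0$}\label{ssec:pos}

Here $2h\Phi_n\to\phi$ locally uniformly on $\R$. By \eqref{args}, the positive half-axis lies on the counterclockwise side of $R_+$, and there is no zero of $q_0$ between them. So $\xi_+=\ii(S-S_+)$ on $\R$. Since $\phi'<0$ on $(y_*,\infty)$, the real path from $+\infty$ to $y_*$ is descending. By Lemma~\ref{lem:LG}, for small $\delta$,
\begin{equation}\label{right}
|f_+|^2=(1+\BigO(h))|q|^{-1/2}e^{2\Phi_n}\qquad\text{on }[y_*-\delta,\infty).
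\end{equation}

If $m$ is odd, the negative half-axis lies on the clockwise side of $R_-$. Then $\xi_-=\ii(S-S_-)$, and the real path from $-\infty$ to $y_*$ is descending. As $|\varkappa|=1+\BigO(h)$ and $\Im A=\BigO(h^2)$, formula \eqref{right} holds on all of $\R$.

If $m$ is even, then $\xi_-=-\ii(S-S_-)$ on the negative half-axis. In the same way we get \eqref{right} with $e^{-2\Phi_n}$ on $(-\infty,-y_*+\delta]$. It remains to consider the middle interval. Since $0\in\Gamma$ and $\phi(0)=0$, formula \eqref{conn} gives $|v(0)|\le e^{o(1/h)}$ for $u=f_+$. As $\phi$ is monotone on $[-y_*,y_*]$, \eqref{Gronwall} yields
\[
|f_+|^2\le\exp\big(h^{-1}(\phi(y_*-\delta)+o(1))\big)\qquad\text{on }[-y_*+\delta,y_*-\delta].
\]

For both parities, the exponents are at most $-ch^{-1}|y|^{(m+2)/2}$ for large $|y|$, with $c>0$. Hence the integral of $|f_+|^2$ outside any fixed neighborhood of $K$ is exponentially smaller than the integral over $K_\delta$. This allows us to replace $|q|^{-1/2}$ by $q_0(y_*)^{-1/2}$. Now \eqref{num} gives \eqref{main} and \eqref{main.log}.

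\subsection{The case $\theta=0$}

Now $m$ is even and $q_0=1-y^m$. Write $q=p+\ii w$ with real polynomials $p,w$, and put $\eps=c_bX^{b-m}=c_bh^{1-\sigma}$. Then $w=\Im E-\eps(y^b+o(1))$, where $o(1)$ stands for a polynomial of degree less than $b$ whose coefficients tend to zero.

For $y$ in a compact subset of $(-1,1)$, the expression $S_+-S(y)$ is holomorphic in the coefficients of $q$, and it is real when they are real. Its differential at $q_0$ is $w\mapsto\frac12\int_y^1w/\sqrt{q_0}$. The same applies to $A$, with the integral taken over $(-1,1)$. Therefore
\begin{align*}
\Im(S_+-S(y))&=\frac12\int_y^1\frac{\Im E-\eps t^b}{\sqrt{1-t^m}}\,\dd t+o(|\Im E|+\eps),\\
\Im A&=\frac T2(\Im E-\eps M)+o(|\Im E|+\eps).
\end{align*}
By \eqref{BS}, $\Im A=\BigO(h^2)=o(\eps)$. Thus $\Im E=\eps(M+o(1))$, and
\begin{equation}\label{Phi}
2\Phi_n(y)=h^{-\sigma}(\phi(y)+o(1))\qquad\text{locally uniformly on }(-1,1).
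\end{equation}

Fix $r$ with $\max\{y_*,1/2\}<r<1$. By \eqref{conn}, on $[-r,r]$ we have
\[
|f_+|^2=2|q|^{-1/2}\Big[(1+\BigO(h))\cosh2\Phi_n+\sin\big(2h^{-1}\Re(S_+-S)\big)\Big].
\]
The last term contributes $\BigO(h)$ to the integral, by one integration by parts. Hence
\begin{equation}\label{bulk}
\int_{-r}^r|f_+|^2=(2+o(1))\int_{-r}^r\frac{\cosh2\Phi_n(y)}{\sqrt{1-y^m}}\,\dd y.
\end{equation}

The coefficients of $w/\eps$ converge to those of $M-y^b$, and the degrees agree. Since $r>y_*$, it follows that for large $n$ the polynomial $w$ has constant sign on $[r,\infty)$ and on $(-\infty,-r]$. On these half-lines $-\sgn(y)p'\ge2^{-m}$. We apply Lemma~\ref{lem:tail} and its mirror image, and estimate $\cE(\pm r)$ by \eqref{conn}. For large $n$ this gives
\begin{equation}\label{tails}
\int_{|y|>r}|f_+|^2\le C\sqrt{1-r}\,\big(\cosh2\Phi_n(r)+\cosh2\Phi_n(-r)\big),
\end{equation}
with $C$ depending only on $m$.

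Let $\sigma>0$. Since $\phi(\pm1)=0$, the maximum of $|\phi|$ on $[-1,1]$ is attained exactly on $K$. By \eqref{Phi}, the contribution \eqref{tails} is negligible, and the integral in \eqref{bulk} concentrates on $K$. So \eqref{num} gives \eqref{main} and \eqref{main.log}. As $\|P_n\|\to\infty$, there is no basis of root vectors. This completes the proof of (i).

Let $\sigma\le0$. By \eqref{Phi}, $2\Phi_n\to\phi$ if $\sigma=0$, and $\Phi_n\to0$ if $\sigma<0$. Letting first $n\to\infty$ and then $r\to1$ in \eqref{num}, \eqref{bulk} and \eqref{tails}, we obtain the limits in (ii).

\subsection{The Riesz basis property}

The condition $\sigma\le0$ means that $\theta=0$, $m=2a$ and $b\le a-1$. The following lemma thus finishes the proof of Theorem~\ref{thm:main}. We state it so that it also applies in Section~\ref{sec:nonpoly}.

\begin{lemma}\label{lem:Riesz}
Let $a\ge1$, $m=2a$, and let $V\in L^\infty_{\rm loc}(\R)$ satisfy $\Re V\sim|x|^{2a}$ and $\Im V=\BigO(|x|^{a-1})$ as $|x|\to\infty$. Suppose that the eigenvalues of $L$ are simple for $n>N_0$, that they satisfy \eqref{ev} with $\alpha=0$, and that $\sup_{n>N_0}\|P_n\|<\infty$. Then the eigensystem of $L$ contains a Riesz basis.
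\end{lemma}

\begin{proof}
The resolvent of $L$ belongs to a Schatten class, and the numerical range lies in a parabolic region. So the root vectors are complete by \cite[Cor.~XI.9.31]{DS}; see \cite[Secs.~2.1, 2.2]{MS26}.

Let $u_n$ be normalized eigenfunctions and $t_n=\Re\la_n$. Let $L_0=-(\dd/\dd x)^2+\Re V$, which is self-adjoint on $\Dom(L)$. We have $\int|x|^{2a}|u_n|^2\le Cn^\kappa$, so H\"older's inequality gives $\|(\Im V)u_n\|\le Cn^{\kappa(a-1)/(2a)}=Cn^{\kappa-1}$. Since $\Im\la_n=\langle(\Im V)u_n,u_n\rangle$,
\[
\|(L_0-t_n)u_n\|=\|(\Im V-\Im\la_n)u_n\|\le Cn^{\kappa-1}.
\]
Hence $\|w_n(L_0)u_n\|\le C$ for $w_n(t)=1+n^{1-\kappa}|t-t_n|$.

As $\kappa\ge1$, \eqref{ev} implies $|t_n-t_k|\ge c|n-k|n^{\kappa-1}$ for $n,k>N_0$, after enlarging $N_0$ if necessary. Given $t\in\R$, let $t_k$ be the nearest of these points. Then $w_n(t)\ge1+\frac c2|n-k|$, and so $\sum_{n>N_0}w_n(t)^{-2}\le C$ uniformly in $t$. By the spectral theorem,
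\[
\sum_{n>N_0}|\langle f,u_n\rangle|^2\le C\sum_{n>N_0}\|w_n(L_0)^{-1}f\|^2\le C\|f\|^2,\qquad f\in L^2(\R).
\]
Thus $\{u_n\}$ is a Bessel sequence, and so is $\{\overline{u_n}\}$. By \eqref{P}, the biorthogonal vectors are the $\overline{u_n}$ times factors of modulus $\|P_n\|$, so they form a Bessel sequence too. Add a basis of the remaining finite dimensional root space. We obtain a complete Bessel sequence with a biorthogonal Bessel sequence, that is, a Riesz basis.
\end{proof}

\subsection{Model potentials}

\begin{corollary}\label{cor:models}
\begin{enumerate}[\upshape(i)]
\item Let $V=x^{2a}+\ii x^b$ with $a-1<b<2a$. Put $\sigma_j=\sigma-2j(1-\sigma)$, and let $\nu=b+1$ for odd $b$ and $\nu=2$ for even $b$. There are $C>0$ and real $\gamma_j$, with $\gamma_0=\gamma$, such that
\[
\|P_n\|=(C+o(1))\,n^{-\sigma/\nu}\exp\Big(\sum_{j\ge0,\ \sigma_j>0}\gamma_jn^{\sigma_j}\Big).
\]
For $\sigma\le2/3$ the sum reduces to $\gamma n^\sigma$. If $b$ is odd, then $\gamma$ is given by \eqref{gamma.odd}. If moreover $\sigma<2/3$, then $C=T^{-1}\Gamma(\frac{b+2}{b+1})\big((b+1)d^{-\sigma}\big)^{1/(b+1)}$.
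\item Let $V=\ii x^m$ with odd $m\ge3$. There is $C>0$ such that
\[
\|P_n\|=(C+o(1))\,n^{-1/(m+1)}\exp\Big(\pi n\tan\frac\pi{2m}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $X_n$ so that $h^{-1}=d(k_n-\frac12)$, which equals $dn$ plus a constant for large $n$. Then \eqref{BS} reads $A=\pi/d+\BigO(h^2)$.

(i) Here $q=E-y^{2a}-\ii\eps y^b$ with $\eps=h^{1-\sigma}$. Let $E(\eps)$ be the holomorphic solution of $A=\pi/d$ with $E(0)=1$. Then $E=E(\eps)+\BigO(h^2)$, and replacing $E$ by $E(\eps)$ changes $\Phi_n$ by $\BigO(h)$. Complex conjugation gives $E(-\eps)=\overline{E(\eps)}$ for real $\eps$. So after the replacement, $\Im(S-S_+)$ is real analytic in $(y,\eps)$ and odd in $\eps$. Thus
\[
2\Phi_n(y)=h^{-\sigma}F(y,\eps^2)+\BigO(h),\qquad F(y,0)=\phi(y),
\]
with $F$ real analytic and $\eps\,\partial_yF=(\Im E(\eps)-\eps y^b)/\Re\sqrt q$.

If $b$ is odd, the reflection $y\mapsto-y$ shows that $E(-\eps)=E(\eps)$, so $E(\eps)$ is real. The maximum of $F$ is then at $0$, and
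\[
F(y,\eps^2)-F(0,\eps^2)=-\frac{y^{b+1}}{b+1}\big(1+\BigO(|y|+\eps^2)\big).
\]
If $b$ is even, then $F$ is odd in $y$. It has a non-degenerate maximum near $y_*$, whose position is analytic in $\eps^2$. In both cases the maximal value is a convergent series $\sum_jF_j\eps^{2j}$ with $F_0=\phi(y_*)$.

Laplace's method in \eqref{main} gives a positive constant times $(1+o(1))h^{\sigma/\nu}\exp(\sum_jF_jh^{-\sigma_j})$. Since $\sigma_j<1$, we may replace $h^{-1}$ by $dn$. For odd $b$ the constants come from $M=0$ and from the integral $\int_\R\exp(-h^{-\sigma}y^{b+1}/(b+1))\,\dd y$.

(ii) Here $A=(\pi/d)E^{1/\kappa}$, so $E=1+\BigO(h^2)$ and $2\Phi_n=\phi/h+\BigO(h)$. We have $y_*=0$ and $\phi(y)=2J\sin\beta-y^{m+1}/(m+1)+\BigO(y^{3m+1})$. Apply Laplace's method and use $2dJ\sin\beta=\pi\tan\beta$.
\end{proof}

\section{Non-polynomial potentials}\label{sec:nonpoly}

\subsection{Imaginary even oscillators}

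Let $m>0$ be real and let $H=-(\dd/\dd x)^2+\ii|x|^m$ in $L^2(\R)$. We use \eqref{const} and \eqref{phi1} with $\theta=\pi/2$ and $\beta=0$, for $y\ge0$. Thus
\[
\alpha=\frac\pi{m+2},\qquad y_*=(\sin\alpha)^{1/m},\qquad\phi(y_*)=2\Im\int_0^{y_*}\sqrt{e^{\ii\alpha}-\ii y^m}\,\dd y>0.
\]
The eigenvalues of $H$ are simple, they lie on the ray $\arg\la=\alpha$, and $|\la_n|\sim(dn)^\kappa$; see \cite{Da00} and \cite[Prop.~4.7]{MS26}.

\begin{theorem}\label{thm:even}
For every $m>0$ there is $C>0$ such that the spectral projections of $H$ satisfy
\[
\|P_n\|=(C+o(1))\,n^{-1/2}\exp\big(\phi(y_*)|\la_n|^{1/\kappa}\big).
\]
In particular, $n^{-1}\log\|P_n\|\to d\,\phi(y_*)>0$.
\end{theorem}

\begin{proof}
Take $X=|\la_n|^{1/m}$, so that $q=q_0$ for $y>0$ and $h^{-1}=|\la_n|^{1/\kappa}$. The eigenfunction is even or odd, so the integrals in \eqref{P} may be taken over $(0,\infty)$.

The function $\psi(t)=f_+(ty_+)$ is a decaying solution of $h^2\psi''+(1-t^m)\psi=0$. Hence it is a multiple of a real function. By \eqref{Olver} on the spiral paths, $f_+$ decays rapidly in the sector $-\alpha/2\le\arg y\le0$. Rotating the contour, we get $|\int_0^\infty f_+^2|=\int_0^\infty|\psi|^2$.

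By Remark~\ref{rem:half}, formula \eqref{conn} holds for $\psi$ on compact subsets of $(0,1)$. On $(0,1)$ the function $\cE=h^2|\psi'|^2+(1-t^m)|\psi|^2$ satisfies $|\cE'|\le mt^{m-1}(1-t^m)^{-1}\cE$, so it is bounded on $[0,1/2]$ uniformly in $n$. By Lemma~\ref{lem:tail}, $\int_r^2|\psi|^2\le C\sqrt{1-r}$ for $1/2<r<1$ and large $n$. The integral over $[2,\infty)$ tends to $0$ by \eqref{Olver} on $R_+$. As in \eqref{bulk}, it follows that
\[
\int_0^\infty|\psi|^2\to2\int_0^1(1-t^m)^{-1/2}\dd t=T.
\]

The numerator is treated as in Subsection~\ref{ssec:pos}. Formula \eqref{right} holds with $2\Phi_n=\phi/h$. The bound on $\cE(0)$ shows that $|v(0)|$ is bounded for $u=f_+$, and $q_0'/q_0$ is integrable at $0$. So \eqref{Gronwall} shows that $[0,y_*-\delta]$ gives a negligible contribution. Finally, $\phi''(y_*)=-my_*^{m-1}/\sqrt{\cos\alpha}<0$, and Laplace's method yields the claim.
\end{proof}

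\subsection{Real exponents}

Let $a\ge1$ and $b\ge a-1$ be real. Let $V\in L^\infty_{\rm loc}(\R)$ be any complex function with
\begin{equation}\label{Vreal}
V(x)=|x|^{2a}+\ii\sgn(x)|x|^b,\qquad|x|>1.
\end{equation}
Put $m=\max\{2a,b\}$, $\kappa=2m/(m+2)$ and $\tau=(2b+2-m)/(2m)$. Adding a real constant to $V$, we assume $\Re V\ge1$. By \cite[Sec.~2.2]{MS26}, the operator $L=-(\dd/\dd x)^2+V$ is m-accretive with compact resolvent, and the singular values of $L^{-1}$ are $\BigO(k^{-\kappa})$. Let $Q_\la$ be the Riesz projection of an eigenvalue $\la$, whatever its multiplicity.

\begin{theorem}\label{thm:real}
Let $V$ be as in \eqref{Vreal}.
\begin{enumerate}[\upshape(i)]
\item If $b>a-1$, there are $c,C>0$ such that for every large $R$ some eigenvalue $\la$ satisfies
\[
R\le|\la|\le CR,\qquad\|Q_\la\|\ge\exp(cR^\tau).
\]
Neither the root subspaces nor any sequence of root vectors form a basis of $L^2(\R)$.
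\item If $b=a-1$, the eigenvalues are eventually simple and the eigensystem contains a Riesz basis.
\end{enumerate}
\end{theorem}

For $b<a-1$ the Riesz basis property is known, see \cite[Thm.~6.4]{MS19} and \cite[Sec.~5.4]{MS26}. So the threshold is exactly $b=a-1$.

The proof of (i) uses the following lemma. It is in the spirit of the estimates for block diagonalization in \cite{De} and of the irreducibility of the rank one operators studied in \cite{CD}. For a closed operator $G$ with compact resolvent, let $s(z)=\|(G-z)^{-1}\|^{-1}$, with $s=0$ on the spectrum.

\begin{lemma}\label{lem:conn}
Let $\Omega\subset\C$ be a connected open set on which $s<\epsilon$. Suppose that for each $z\in\Omega$ the inequality $\|(G-z)u\|\ge\delta\|u\|$ holds on a subspace of codimension one in $\Dom(G)$. If $\Omega$ contains two distinct eigenvalues $\la,\la'$, then $\|Q_\la\|^2\ge\delta/(12\epsilon)$.
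\end{lemma}

\begin{proof}
Let $\mu=\|Q_\la\|\ge1$. Let $\mathcal H_1$ and $\mathcal H_2$ be the range and the kernel of $Q_\la$. Denote by $U_j$ the open set of those $z\in\Omega$ for which some unit vector $u_j\in\mathcal H_j\cap\Dom(G)$ satisfies $\|(G-z)u_j\|<4\mu\epsilon$.

For $z\in\Omega$, take a unit vector $u$ with $\|(G-z)u\|<\epsilon$. One of the vectors $Q_\la u$ and $(I-Q_\la)u$ has norm at least $1/2$, and $Q_\la$ commutes with $G$. Hence $\Omega=U_1\cup U_2$. Also $\la\in U_1$ and $\la'\in U_2$, so by connectedness there is $z\in U_1\cap U_2$. For $u=c_1u_1+c_2u_2$ we have $|c_1|+|c_2|\le3\mu\|u\|$, and therefore $\|(G-z)u\|\le12\mu^2\epsilon\|u\|$. This two-dimensional space meets every subspace of codimension one non-trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}\,(i)]
Notice that $b>0$ and $\tau>0$. We apply Lemma~\ref{lem:conn} with $G=L$.

\emph{Step 1: a lower bound in codimension one.} We show that there is $N$ such that for every $z$ with $|z|$ large there is $x_0\in\R$ with
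\begin{equation}\label{codim}
\|(L-z)u\|\ge|z|^{-N}\|u\|\qquad\text{if }u\in\Dom(L),\ u(x_0)=0.
\end{equation}
Let $\|u\|=1$, $u(x_0)=0$ and $g=(L-z)u$. We may assume $\|g\|\le1$. Then $\Re z\ge0$ and $\|u'\|^2\le|z|+1$. Integration by parts on both sides of $x_0$ gives
\begin{equation}\label{sgn}
\int_\R\sgn(x-x_0)(\Im V-\Im z)|u|^2\le\|g\|.
\end{equation}
Put $B=\|V\|_{L^\infty(-1,1)}+2$.

If $|\Im z|\ge B$, take $x_0=\sgn(\Im z)|\Im z|^{1/b}$. Then the weight in \eqref{sgn} is non-negative. For $|x-x_0|\ge\rho:=(2|z|+2)^{-1/2}$, it is bounded below by a fixed negative power of $|z|$. Since $\int_{|x-x_0|\le\rho}|u|^2\le\rho^2\|u'\|^2\le1/2$, we obtain \eqref{codim}.

If $|\Im z|<B$, take $x_0=0$. The weight is at least $|x|^b-2B$, so
\begin{equation}\label{tight}
\int_\R|x|^b|u|^2\le2B+1.
\end{equation}
We claim that no such $u$ exists when $|z|$ is large. Otherwise there are $z_j\to\infty$ and corresponding $u_j$. Put $k_j=\sqrt{z_j}$, so that $\Im k_j\to0$. Variation of constants gives $u_j(x)=A_j\sin(k_jx)+o(1)$ locally uniformly in $x$. Integrating $|u_j|^2$ over $[-\ell,\ell]$, we get $\ell\limsup_j|A_j|^2\le1$ for every $\ell$. So $u_j\to0$ locally uniformly, which contradicts \eqref{tight} and $\|u_j\|=1$.

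\emph{Step 2: pseudomodes,} cf.~\cite{Da99,KS}. Consider the curve $z(X)=V(X)+X^m$, $X>1$. Its modulus is increasing and comparable to $X^m$. After the scaling \eqref{scale} with $\la=z(X)$, near $y=1$ we have
\[
q(y)=1+X^{2a-m}(1-y^{2a})+\ii X^{b-m}(1-y^b).
\]
This function is holomorphic and close to $1$ in a small disc $|y-1|\le2\delta$ independent of $X$. Apply \eqref{Olver} on the segments from $1-\ii\delta$ to the points of $I=[1-\delta,1+\delta]$. We obtain a solution $u\simeq q^{-1/4}\exp(-\ii h^{-1}\int_1^y\sqrt q)$ on $I$.

On $I$, $\Im\sqrt q$ is comparable to $X^{b-m}(1-y)$. So the real part of the exponent is comparable to $-|z(X)|^\tau(y-1)^2$. Multiply $u$ by a fixed cut-off function that is supported in $I$ and equals $1$ near $y=1$. This shows that for some $\eta>0$ and all large $X$,
\begin{equation}\label{pseudo}
s(z(X))\le\exp(-\eta|z(X)|^\tau).
\end{equation}

\emph{Step 3: an upper bound on circles.} The operator $L^{-2}$ is of trace class, with singular values $\mathfrak s_k=\BigO(k^{-2\kappa})$. Let $D(z)=\det(I-z^2L^{-2})$. By \cite[Thm.~V.5.1]{GK}, both $|D(z)|$ and $|D(z)|\,\|(I-z^2L^{-2})^{-1}\|$ are bounded by
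\[
\prod_k(1+|z|^2\mathfrak s_k)\le\exp\big(C(1+|z|)^{1/\kappa}\big).
\]
By the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Le}, each interval $[t,2t]$ with $t$ large contains an $r$ such that $\log|D|\ge-Cr^{1/\kappa}$ on $|z|=r$. Since $(L-z)^{-1}=L^{-1}(I+zL^{-1})(I-z^2L^{-2})^{-1}$, for these radii
\begin{equation}\label{circles}
\log\|(L-z)^{-1}\|\le C_0r^{1/\kappa},\qquad|z|=r.
\end{equation}

\emph{Step 4: two eigenvalues in one component.} A point with $s(z)<1$ is at distance less than $1$ from the numerical range, so $\Re z>0$. If $b\le2a$, H\"older's inequality also gives $|\Im z|\le(\Re z+1)^{b/2a}+C$. Thus for large $R$, the set $\{|z|>R:s(z)<1\}$ lies in the sector $|\arg z|\le\vartheta$. We choose $\vartheta$ and an exponent $\varrho>1/\kappa$ with $\varrho\vartheta<\pi/2$ as follows:
\begin{itemize}
\item if $b<2a$, take $\vartheta=CR^{b/2a-1}$ and $\varrho=1/\vartheta$;
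\item if $b=2a$, take $\vartheta=\pi/3$ and $\varrho=5/4$;
\item if $b>2a$, take $\vartheta=\pi/2$ and a fixed $\varrho\in(1/\kappa,1)$.
\end{itemize}
In each case $\varrho\vartheta$ does not depend on $R$.

Let $k\ge2$ be a constant to be fixed below, and let $\epsilon=\exp(-\eta R^\tau/2)$. By \eqref{pseudo}, the part of the curve $z(X)$ in the annulus $R<|z|<33k^4R$ lies in one component $\Omega$ of the set $\{R<|z|<33k^4R:s(z)<\epsilon\}$. For $\rho=4kR$ or $\rho=16k^3R$, choose radii $r_1\in[\rho/2k,\rho/k]$ and $r_2\in[k\rho,2k\rho]$ for which \eqref{circles} holds. We claim that $\Omega'=\Omega\cap\{r_1<|z|<r_2\}$ contains an eigenvalue.

Suppose it does not. Then $\log(\epsilon/s)$ is subharmonic in $\Omega'$ and continuous on its closure. It vanishes at the boundary points that do not lie on the two circles. By \eqref{circles} and the maximum principle,
\[
\log\frac\epsilon{s(z)}\le\frac{C_0}{\cos\varrho\vartheta}\Re\Big[r_1^{1/\kappa}\Big(\frac{r_1}z\Big)^\varrho+r_2^{1/\kappa}\Big(\frac z{r_2}\Big)^\varrho\Big],\qquad z\in\Omega'.
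\]
At the point of the curve with $|z|=\rho$, this and \eqref{pseudo} give
\[
\tfrac12\eta\rho^\tau\le C_1\rho^{1/\kappa}k^{1/\kappa-\varrho},
\]
with $C_1$ independent of $R$ and $k$. If $b\ge2a$, then $\tau=1/\kappa$, and the inequality fails for a large fixed $k$. If $b<2a$, it fails for $k=2$ and large $R$, because $\varrho$ grows like a power of $R$. This proves the claim.

The two values of $\rho$ give disjoint annuli, so $\Omega$ contains two distinct eigenvalues. Lemma~\ref{lem:conn} and \eqref{codim} yield $\|Q_\la\|\ge\exp(\eta R^\tau/5)$ for large $R$.

In particular, the $Q_\la$ are unbounded, so the root subspaces do not form a basis. If root vectors formed a basis, then $Q_\la$ would be a sum of $\operatorname{rank}Q_\la$ coordinate projections, and these are uniformly bounded. But $\operatorname{rank}Q_\la=\BigO(|\la|^{1/\kappa})$ by the bound on the singular values and \cite[Cor.~II.3.2]{GK}. This is again a contradiction.
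\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}\,(ii)]
Now $m=2a$ and $X^{b-m}=h$. We absorb into $\la$ the constant added to $V$, and use \eqref{const} with $\theta=\beta=0$. By the bound on the numerical range, every large eigenvalue has $E=1+\BigO(h)$ for $X=|\la|^{1/m}$. So it suffices to work in the discs $|E-1|\le C_1h$, with a large fixed $C_1$.

For $|y|>1/X$ we have $q=E-|y|^m-\ii h\sgn(y)|y|^b$. We use this expression on the whole line to define $S$ and $S_\pm$. By Remark~\ref{rem:half} and reflection, \eqref{conn} holds for $f_\pm$ on compact subsets of $\pm(0,1)$. There $\Im S$ and $\Im S_\pm$ are $\BigO(h)$. The terms of first order in $h$ cancel in $A$, so $A/h=(\pi/d)\la^{1/\kappa}+\BigO(h)$.

To cross a small interval $[-\delta,\delta]$, define $v_1,v_2$ using $p_0=1-|y|^m$ in place of $q$. They satisfy \eqref{system} for $p_0$, with additional coefficients of size $\BigO(|q-p_0|/h)$. Since $X^{-m-1}=o(h)$,
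\[
\int_{-\delta}^\delta\big(|p_0'|+h^{-1}|q-p_0|\big)\le C\delta+o(1),\qquad\int_{-\delta}^\delta\sqrt{p_0}=S(\delta)-S(-\delta)+\BigO(\delta h).
\]
By Gronwall's inequality, $f_-$ is bounded on $[-\delta,\delta]$, and it satisfies \eqref{conn} at $y=\delta$ with errors $\BigO(\delta)+o(1)$. As $\delta$ is arbitrary,
\[
W=-\frac4h\Big(\cos\frac{\pi\la^{1/\kappa}}d+o(1)\Big)
\]
uniformly in the discs. By Rouch\'e's theorem, the large eigenvalues are simple and satisfy $\la_n^{1/\kappa}=d(n+n_0-\frac12)+o(1)$ for some integer $n_0$. This implies \eqref{ev}, and also $\Im E=o(h)$ at the eigenvalues.

The argument of Subsection~\ref{ssec:den} now gives $|\varkappa|\to1$ and \eqref{num}. The eigenfunction $f_+$ is uniformly bounded on $[-1/2,1/2]$, and $\cE(\pm1/2)$ is bounded. For large $n$, the function $\Im q=\Im E\mp h|y|^b$ has constant sign on $\pm[1/2,\infty)$. So Lemma~\ref{lem:tail} bounds the rest of $\int|f_+|^2$. Thus $\|P_n\|$ is bounded, and Lemma~\ref{lem:Riesz} applies.
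\end{proof}

\section{Further remarks}\label{sec:rem}

\subsection{Comparison with the known cases}

For $V=x^2+\ii x$, Corollary~\ref{cor:models} gives
\[
\|P_n\|\sim2^{-3/4}\pi^{-1/2}n^{-1/4}e^{\sqrt{2n}},
\]
in agreement with \cite[Thm.~2.6]{MSV}. For $V=\ii x^3$ it gives the rate $\pi/\sqrt3$ of \cite{He14b}. For $V=\ii x^2$, the integral in \eqref{phi1} is elementary and $\gamma=\log(1+\sqrt2)$, as in \cite{DK}.

\subsection{The constant in \eqref{MS}}

By \eqref{main.log}, the quotient in \eqref{MS} tends to infinity for every $\gamma'<\gamma$ and to zero for every $\gamma'>\gamma$. The constant $\gamma$ depends only on the leading terms of $V$ and $\Im V$.

\subsection{What remains open}

Theorem~\ref{thm:real}\,(i) provides one eigenvalue in each annulus and gives no upper bound. When $V$ is not analytic, waves reflected from $[-1,1]$ are exponentially amplified, so we do not expect \eqref{lim} to hold for every potential of the form \eqref{Vreal}. We have not determined the regularity of $V$ that is needed for \eqref{lim}.

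\begin{thebibliography}{MSV17}
\bibitem[Ag94]{Ag} M.~S.~Agranovich, On series with respect to root vectors of operators associated with forms having symmetric principal part, Funct. Anal. Appl. 28 (1994), 151--167.
\bibitem[AD00]{AD} A.~Aslanyan and E.~B.~Davies, Spectral instability for some Schr\"odinger operators, Numer. Math. 85 (2000), 525--552.
\bibitem[CD78]{CD} M.~J.~Cowen and R.~G.~Douglas, Complex geometry and operator theory, Acta Math. 141 (1978), 187--261.
\bibitem[Da99]{Da99} E.~B.~Davies, Semi-classical states for non-self-adjoint Schr\"odinger operators, Comm. Math. Phys. 200 (1999), 35--41.
\bibitem[Da00]{Da00} E.~B.~Davies, Wild spectral behaviour of anharmonic oscillators, Bull. London Math. Soc. 32 (2000), 432--438.
\bibitem[DK04]{DK} E.~B.~Davies and A.~B.~J.~Kuijlaars, Spectral asymptotics of the non-self-adjoint harmonic oscillator, J. London Math. Soc. 70 (2004), 420--426.
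\bibitem[De83]{De} J.~Demmel, The condition number of equivalence transformations that block diagonalize matrix pencils, SIAM J. Numer. Anal. 20 (1983), 599--610.
\bibitem[DS63]{DS} N.~Dunford and J.~T.~Schwartz, Linear Operators, Part II, Interscience, 1963.
\bibitem[Fe93]{Fe} M.~V.~Fedoryuk, Asymptotic Analysis, Springer, 1993.
\bibitem[GK69]{GK} I.~C.~Gohberg and M.~G.~Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, AMS, 1969.
\bibitem[He12]{He12} R.~Henry, Spectral instability of some non-selfadjoint anharmonic oscillators, C. R. Math. Acad. Sci. Paris 350 (2012), 1043--1046.
\bibitem[He14a]{He14a} R.~Henry, Spectral instability for even non-selfadjoint anharmonic oscillators, J. Spectr. Theory 4 (2014), 349--364.
\bibitem[He14b]{He14b} R.~Henry, Spectral projections of the complex cubic oscillator, Ann. Henri Poincar\'e 15 (2014), 2025--2043.
\bibitem[KS19]{KS} D.~Krej\v ci\v r\'ik and P.~Siegl, Pseudomodes for Schr\"odinger operators with complex potentials, J. Funct. Anal. 276 (2019), 2856--2900.
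\bibitem[Le64]{Le} B.~Ya.~Levin, Distribution of Zeros of Entire Functions, AMS, 1964.
\bibitem[MS19]{MS19} B.~Mityagin and P.~Siegl, Local form-subordination condition and Riesz basisness of root systems, J. Anal. Math. 139 (2019), 83--119.
\bibitem[MS26]{MS26} B.~Mityagin and P.~Siegl, Spectral projections of an anharmonic oscillator with complex polynomial potential, arXiv preprint, January 2026.
\bibitem[MSV17]{MSV} B.~Mityagin, P.~Siegl and J.~Viola, Differential operators admitting various rates of spectral projection growth, J. Funct. Anal. 272 (2017), 3129--3175.
\bibitem[Ol74]{Ol} F.~W.~J.~Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem[Ra26]{Ra} T.~Ramond, Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios, arXiv:2612.06010.
\bibitem[Sh11]{Sh} K.~C.~Shin, Anharmonic oscillators in the complex plane, PT-symmetry, and real eigenvalues, Potential Anal. 35 (2011), 145--174; arXiv:1008.0905.
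\bibitem[Si75]{Si} Y.~Sibuya, Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient, North-Holland, 1975.
\end{thebibliography}

\end{document}
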